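\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,lmodern,hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}[theo]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}

\begin{document}

\title[Eigenvalue estimates for one-dimensional diffusions]{A short proof of the
Bonnefont--Joulin eigenvalue estimates for one-dimensional diffusion operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the variational formulae of Bonnefont and Joulin
for the higher eigenvalues of a one-dimensional diffusion operator, including
their optimality. The unitary equivalence on which the original proof rests is
replaced by the Cauchy--Schwarz inequality for test functions. No spectral gap
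has to be assumed, and the lower bound holds for arbitrary weights. The argument
also supplies a term which is missing from the upper bound in the arXiv version
of their paper, and without which that bound is false.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

Let $V$ be a smooth function on the real line such that the measure
$d\mu=e^{-V}dx$ is finite. The diffusion operator
\[
Lf=f''-V'f'
\]
is self-adjoint in $L^2(\mu)$, and the max-min principle attaches to $-L$ a
sequence $0=\lambda_0(-L)\le\lambda_1(-L)\le\cdots$, whose terms are called
eigenvalues even when they reach the essential spectrum. For the spectral gap,
Chen and Wang \cite{chen_wang} proved that every smooth function $h$ with $h'>0$
provides the estimate
\[
\lambda_1(-L)\ge\inf_{\R}\frac{(-Lh)'}{h'} .
\]
Bonnefont and Joulin recovered this formula by means of intertwinings \cite{bj},
and then extended it to all the eigenvalues \cite[Theorem 3.4]{BJ}. They bound
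$\lambda_n(-L)$ on both sides by sums of $n$ terms of this kind, depending on $n$
weights, and they identify the optimal weights when $\lambda_n(-L)$ lies in the
discrete spectrum. \smallskip

Their proof relies on a weighted form of a theorem of Johnsen \cite{johnsen}: on
centered functions, a diffusion operator with a spectral gap is unitarily
equivalent to a Schr\"odinger operator. This calls for the self-adjointness of
the latter, whose potential need not be bounded from below, for the inverse
square roots of both operators, and for the unitarity of a Riesz transform. One
may appeal instead to Deift's commutation theorem \cite{deift}, which provides
the unitary equivalence in the abstract setting of closed operators. \smallskip

The aim of this note is to show that no such equivalence is needed. We keep the
recursion on the weights of \cite{BJ}, but each step is carried out on test
functions. In dimension one, both the gradient and its adjoint are inverted by
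taking a primitive, and by the Cauchy--Schwarz inequality neither inversion
increases the Rayleigh quotient. One inversion gives the upper bound and the
other gives the lower bound. From spectral theory we use only the two facts which
give a meaning to the statement, namely the essential self-adjointness of
diffusion operators and the min-max principle. \smallskip

The ingredients are classical. The repeated factorization of a Sturm--Liouville
operator goes back to Darboux and Crum \cite{crum}. The Cauchy--Schwarz step is
the one relating the Poincar\'e inequality to the integrated $\Gamma_2$ criterion
\cite[Section 4.8]{BGL}, and is close to H\"ormander's $L^2$ method, applied
beyond the spectral gap in \cite{bj2}. Together with the min-max principle, it is
also the usual way to compare the Laplacian and the bi-Laplacian, see for instance
\cite[Theorem 3.1]{BPS}. Finally, the explicit inverse of the adjoint gradient is
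the basic object of Stein's method, through which Germain and Swan \cite{GS}
revisited the Chen--Wang formula. Our contribution is to observe that these tools
suffice for the whole theorem. \smallskip

One correction to the statement is unavoidable. In \cite{BJ} the last weight is
unconstrained, and the upper bound is then false, already for $n=1$. For all the
weights allowed there, we prove it with an additional term. This term vanishes
when the last measure of the recursion is finite, as happens for the optimal
weights. Every other assertion of the theorem is proved as stated or under weaker
assumptions. Throughout, \cite{BJ} refers to the arXiv version of June 2019; we
have not compared it with the journal text. \smallskip

The note is organized as follows. Section \ref{sect:prelim} fixes the notation and
states the standard facts we use. The theorem is proved in Section
\ref{sect:main}. Section \ref{sect:ex} contains examples, among them the
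counterexample just mentioned.

\section{Preliminaries and basic material}
\label{sect:prelim}

\subsection{Intertwinings}
We follow the notation of \cite{BJ}. Functions are real-valued,
$\CC_0^\infty(\R)$ is the space of smooth functions with compact support, and
$\FF$ is the set of weights, that is, of smooth functions vanishing nowhere. For
$a,b\in\FF$ we set
\[
V_a=V+\log(a^2),\qquad d\mu_a=e^{-V_a}dx,\qquad L_af=f''-V_a'f',
\]
\[
\partial_bf=bf',\qquad M_a^b=V_a''-b\,L_a(1/b).
\]
The measures $\mu_a$ may be infinite and are never normalized. We write
$\langle\cdot,\cdot\rangle_a$ and $\|\cdot\|_a$ for the scalar product and the
norm of $L^2(\mu_a)$. The weight $a$ being fixed, let
\[
\partial_b^*u=-e^{V_a}\big(e^{-V_a}u/b\big)'=-(u/b)'+V_a'\,u/b .
\]
Since $d\mu_{ab}=b^{-2}d\mu_a$, we have for all $f\in\CC^\infty(\R)$ and
$u\in\CC_0^\infty(\R)$,
\begin{equation}\label{eq:adjoint}
\|\partial_bf\|_{ab}=\|f'\|_a
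\qquad\text{and}\qquad
\langle\partial_bf,u\rangle_{ab}=\langle f,\partial_b^*u\rangle_a ,
\end{equation}
the second identity being an integration by parts. We use the intertwining of
\cite{bj,BJ} in factorized form.

\begin{lemme}\label{lemme:fact}
On $\CC^\infty(\R)$ we have $\partial_b^*\partial_b=-L_a$ and
$\partial_b\partial_b^*=-L_{ab}+M_a^b$.
\end{lemme}

\begin{proof}
The first identity is immediate. For the second, put $p=1/b$, so that
$L_{ab}u=L_au+2bp'u'$. Then
\[
(\partial_b^*u)'=-L_a(pu)+V_a''pu=-pL_au-2p'u'+(V_a''p-L_ap)\,u ,
\]
and it remains to multiply by $b$.
\end{proof}

\subsection{Spectral analysis}
For every $a\in\FF$, the operator $-L_a$ is essentially self-adjoint on
$\CC_0^\infty(\R)\subset L^2(\mu_a)$, cf.\ \cite[Section 3.2]{BGL}. In other
words, the domain of its closure is
\begin{equation}\label{eq:domain}
\DD(L_a)=\{f\in L^2(\mu_a):L_af\in L^2(\mu_a)
\text{ in the sense of distributions}\}.
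\end{equation}
Its form domain is $H^1(\mu_a)=\{f\in L^2(\mu_a):f'\in L^2(\mu_a)\}$, in which
$\CC_0^\infty(\R)$ is dense by cut-off and mollification. In particular
$\langle f,-L_af\rangle_a=\|f'\|_a^2<\infty$ for $f\in\DD(L_a)$. Eigenfunctions
are smooth, since they solve a linear differential equation with smooth
coefficients. \smallskip

Denote the Rayleigh quotient by $R_a(f)=\|f'\|_a^2/\|f\|_a^2$. Maxima of such
quotients over a vector space are always taken over its non-zero elements. The
values given by the max-min principle have the following equivalent description,
see \cite[Section 4.5]{davies} and \cite[Section XIII.1]{RS}.

\begin{theo}[Min-max principle]\label{theo:minmax}
For every integer $k\ge0$,
\[
\lambda_k(-L_a)=\inf_{\dim E=k+1}\ \max_E R_a ,
\]
where $E$ may range over the subspaces of $\CC_0^\infty(\R)$ or over those of
$H^1(\mu_a)$. This sequence is non-decreasing and tends to the bottom of the
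essential spectrum, or to $+\infty$ if the latter is empty. The terms strictly
below the limit are the eigenvalues of $-L_a$ below the essential spectrum,
repeated according to multiplicity.
\end{theo}

Thus membership of the discrete spectrum can be read on the sequence itself:
\begin{equation}\label{eq:disc}
\lambda_k(-L_a)\in\sigma_{disc}(-L_a)
\iff
\lambda_k(-L_a)<\lambda_j(-L_a)\ \text{ for some } j>k .
\end{equation}
Suppose that $\mu_a$ is finite. The kernel of $L_a$ then consists of the
constants. Hence $\lambda_0(-L_a)=0$, and $\lambda_1(-L_a)$ is positive whenever
it lies in the discrete spectrum. Moreover, the choice $E=\mathrm{span}(1,f)$
gives the Poincar\'e inequality
\begin{equation}\label{eq:poincare}
\lambda_1(-L_a)\,\|f-m\|_a^2\le\|f'\|_a^2,\qquad f\in H^1(\mu_a),
\end{equation}
where $m=\mu_a(\R)^{-1}\int_\R f\,d\mu_a$ is the mean of $f$.

\section{Main result}
\label{sect:main}

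The theorem is obtained by iterating two lemmas. The first yields the two-sided
estimates and the second their optimality.

\subsection{A comparison of Rayleigh quotients}
The following lemma takes the place of Johnsen's theorem.

\begin{lemme}\label{lemme:compar}
Let $a,b\in\FF$ and $k\ge0$. Then
\[
\lambda_k(-L_{ab})+\inf_\R M_a^b
\ \le\ \lambda_{k+1}(-L_a)\ \le\
\lambda_k(-L_{ab})+\sup_\R M_a^b ,
\]
where for the second inequality we assume that $\mu_a$ is finite.
\end{lemme}

\begin{proof}
For non-zero $u\in\CC_0^\infty(\R)$, let
$S(u)=\|\partial_b^*u\|_a^2/\|u\|_{ab}^2$. By \eqref{eq:adjoint} and Lemma
\ref{lemme:fact},
\[
\|\partial_b^*u\|_a^2=\langle\partial_b\partial_b^*u,u\rangle_{ab}
=\|u'\|_{ab}^2+\int_\R M_a^b\,u^2\,d\mu_{ab},
\]
and therefore
\begin{equation}\label{eq:S}
R_{ab}(u)+\inf_\R M_a^b\le S(u)\le R_{ab}(u)+\sup_\R M_a^b .
\end{equation}

\emph{Lower bound.} Let $E\subset\CC_0^\infty(\R)$ have dimension $k+2$. To each
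$f\in E$ such that $\int_\R f\,d\mu_a=0$, associate
\[
u(x)=-b(x)\,e^{V_a(x)}\int_{-\infty}^x f\,d\mu_a .
\]
Then $u\in\CC_0^\infty(\R)$ and $\partial_b^*u=f$. The linear map $f\mapsto u$ is
thus injective, and its image $F$ has dimension at least $k+1$. By
\eqref{eq:adjoint} and the Cauchy--Schwarz inequality,
\[
\|f\|_a^2=\langle\partial_bf,u\rangle_{ab}\le\|f'\|_a\,\|u\|_{ab},
\]
which for $f\ne0$ reads $S(u)\le R_a(f)$. With \eqref{eq:S} this gives
\[
\lambda_k(-L_{ab})+\inf_\R M_a^b\le\max_F S\le\max_E R_a ,
\]
and we take the infimum over $E$. \smallskip

\emph{Upper bound.} Let $F\subset\CC_0^\infty(\R)$ have dimension $k+1$. The space
$E=\{f\in\CC^\infty(\R):\partial_bf\in F\}$ has dimension $k+2$. Its elements are
constant near $-\infty$ and near $+\infty$, so they belong to $H^1(\mu_a)$, the
measure $\mu_a$ being finite. For $f\in E$ and $u=\partial_bf$ we have, in the
same way,
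\[
\|u\|_{ab}^2=\langle f,\partial_b^*u\rangle_a\le\|f\|_a\,\|\partial_b^*u\|_a ,
\]
which for non-constant $f$ reads $R_a(f)\le S(u)$. Since $R_a$ vanishes on the
constants, we get
\[
\lambda_{k+1}(-L_a)\le\max_E R_a\le\max_F S\le\max_F R_{ab}+\sup_\R M_a^b ,
\]
and we take the infimum over $F$.
\end{proof}

\subsection{A key lemma}
The two bounds of Lemma \ref{lemme:compar} coincide when $M_a^b$ is constant, and
a weight with this property is provided by the first non-constant eigenfunction.
That its derivative does not vanish is well known, cf.\ \cite{chen_wang,bj,BJ}.
We check it by a truncation in the spirit of Courant's nodal theorem.

\begin{lemme}\label{lemme:key}
Assume that $\mu_a$ is finite and that $\lambda=\lambda_1(-L_a)$ lies in
$\sigma_{disc}(-L_a)$. An associated eigenfunction $g$ is unique up to a constant
factor, and $g'$ vanishes nowhere. Moreover, for $b=1/g'$ and every $k\ge0$:
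\begin{itemize}
\item[$(i)$] the measure $\mu_{ab}$ is finite, $M_a^b=\lambda$, and
$\lambda_k(-L_{ab})=\lambda_{k+1}(-L_a)-\lambda$;
\item[$(ii)$] if $\lambda_{k+1}(-L_a)\in\sigma_{disc}(-L_a)$, with eigenfunction
$h$, then $\lambda_k(-L_{ab})\in\sigma_{disc}(-L_{ab})$, with eigenfunction
$\partial_bh$.
\end{itemize}
\end{lemme}

\begin{proof}
Recall that $\lambda>0$. Suppose that $g'(c)=0$ and let $f(x)=g(\min(x,c))$. This
function is $\CC^1$ and piecewise smooth, so
$-L_af=\lambda g\,\mathbf 1_{(-\infty,c)}$ in the sense of distributions, and
$f\in\DD(L_a)$ by \eqref{eq:domain}. Taking scalar products with $1$ and with
$f$, we obtain
\[
\int_{-\infty}^c g\,d\mu_a=0
\qquad\text{and}\qquad
\|f'\|_a^2=\lambda\int_{-\infty}^c g^2\,d\mu_a .
\]
If $m$ is the mean of $f$, the Poincar\'e inequality \eqref{eq:poincare} now
becomes
\begin{align*}
\int_{-\infty}^c g^2\,d\mu_a&\ge\|f-m\|_a^2\\
&=\int_{-\infty}^c g^2\,d\mu_a+m^2\mu_a\big((-\infty,c)\big)
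+(g(c)-m)^2\mu_a\big((c,\infty)\big).
\end{align*}
Hence $g(c)=m=0$. As $g'(c)=0$ too, the differential equation forces $g=0$, a
contradiction. So $g'$ vanishes nowhere. Uniqueness follows, since some
non-trivial combination of two independent eigenfunctions would have a critical
point at the origin. \smallskip

$(i)$ We have $\mu_{ab}(\R)=\|g'\|_a^2<\infty$. Since $\partial_bg=1$, Lemma
\ref{lemme:fact} gives
\[
M_a^b=\partial_b\partial_b^*1=\partial_b\partial_b^*\partial_bg
=\lambda\,\partial_bg=\lambda .
\]
The identity between the eigenvalues is then Lemma \ref{lemme:compar}. \smallskip

$(ii)$ That $\lambda_k(-L_{ab})$ lies in the discrete spectrum follows from $(i)$
and \eqref{eq:disc}. The function $h$ is not constant, its eigenvalue being
positive, so $0<\|\partial_bh\|_{ab}=\|h'\|_a<\infty$. Finally,
\[
-L_{ab}\,\partial_bh=(\partial_b\partial_b^*-\lambda)\,\partial_bh
=\partial_b(-L_ah-\lambda h)=\lambda_k(-L_{ab})\,\partial_bh ,
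\]
and $\partial_bh\in\DD(L_{ab})$ by \eqref{eq:domain}.
\end{proof}

\subsection{Main result}
Given weights $a_1,\dots,a_n\in\FF$, we put $a_0=1$ and abbreviate
\[
A_i=a_0\cdots a_i\quad(0\le i\le n),\qquad
M_i=M_{A_{i-1}}^{a_i}\quad(1\le i\le n).
\]
Call the weights \emph{admissible} if $\mu_{A_{i-1}}$ is finite and
$\lambda_1(-L_{A_{i-1}})>0$ for all $1\le i\le n$. This is the class considered
in \cite{BJ}. Below, $\inf_\R M_i$ may be $-\infty$ and $\sup_\R M_i$ may be
$+\infty$.

\begin{theo}\label{theo:main}
\textbf{Two-sided estimates}. Let $n\ge1$ and $a_1,\dots,a_n\in\FF$. Then
\begin{equation}\label{eq:two}
\lambda_0(-L_{A_n})+\sum_{i=1}^n\inf_\R M_i
\ \le\ \lambda_n(-L)\ \le\
\lambda_0(-L_{A_n})+\sum_{i=1}^n\sup_\R M_i ,
\end{equation}
where for the second inequality we assume that
$\mu_{A_0},\dots,\mu_{A_{n-1}}$ are finite. Consequently,
\begin{equation}\label{eq:var}
\sup_{a_1,\dots,a_n}\ \sum_{i=1}^n\inf_\R M_i
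\ \le\ \lambda_n(-L)\ \le\
\inf_{a_1,\dots,a_n}\ \sum_{i=1}^n\sup_\R M_i .
\end{equation}
Here the supremum is over all weights. The infimum is over those for which
$\mu_{A_0},\dots,\mu_{A_{n-1}}$ are finite and $\lambda_0(-L_{A_n})=0$, the last
condition being satisfied whenever $\mu_{A_n}$ is finite. \smallskip

\noindent\textbf{Optimality}. Assume that $\lambda_i(-L)\in\sigma_{disc}(-L)$ for
$1\le i\le n$, and let $g_1,\dots,g_n$ be associated eigenfunctions. Then the
equations
\begin{equation}\label{eq:weights}
\partial_{a_i}\cdots\partial_{a_1}g_i=1,\qquad 1\le i\le n,
\end{equation}
define recursively admissible weights $a_1,\dots,a_n$, and $\mu_{A_n}$ is finite.
For each $i$ we have $\lambda_1(-L_{A_{i-1}})\in\sigma_{disc}(-L_{A_{i-1}})$ and
$a_i=1/(g_1^{A_{i-1}})'$, where $g_1^{A_{i-1}}$ is the associated eigenfunction,
suitably normalized. These weights realize equality on both sides of
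\eqref{eq:var}, and
\begin{equation}\label{eq:sum}
\lambda_n(-L)=\sum_{i=1}^n\lambda_1(-L_{A_{i-1}}).
\end{equation}
\end{theo}

\begin{proof}
Lemma \ref{lemme:compar} with $(a,b,k)=(A_{i-1},a_i,n-i)$ gives
\[
\inf_\R M_i\le\lambda_{n-i+1}(-L_{A_{i-1}})-\lambda_{n-i}(-L_{A_i})
\le\sup_\R M_i ,
\]
the second inequality when $\mu_{A_{i-1}}$ is finite. The sum over $i$ telescopes
to \eqref{eq:two}, and \eqref{eq:var} follows because $\lambda_0(-L_{A_n})\ge0$.
\smallskip

For the optimality, we construct the weights by induction on
$i\in\{0,\dots,n\}$ so that the following holds: the measure $\mu_{A_i}$ is
finite and, for $i<j\le n$,
\[
\lambda_{j-i}(-L_{A_i})\in\sigma_{disc}(-L_{A_i}),
\quad\text{with eigenfunction}\quad
\partial_{a_i}\cdots\partial_{a_1}g_j .
\]
For $i=0$ this is the assumption. If it holds at rank $i-1$, the case $j=i$ allows
us to apply Lemma \ref{lemme:key} with $a=A_{i-1}$ and
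\[
g=g_1^{A_{i-1}}:=\partial_{a_{i-1}}\cdots\partial_{a_1}g_i .
\]
Hence $a_i=1/g'$ belongs to $\FF$ and is the unique solution of the $i$-th
equation in \eqref{eq:weights}. Items $(i)$ and $(ii)$ of the lemma give the
property at rank $i$, together with
\[
M_i=\lambda_1(-L_{A_{i-1}})>0 .
\]
The weights so obtained are admissible, every $M_i$ is constant, and
$\lambda_0(-L_{A_n})=0$ since $\mu_{A_n}$ is finite. Both bounds in
\eqref{eq:two} are therefore equal to the right-hand side of \eqref{eq:sum},
which completes the proof.
\end{proof}

Let us add three comments. First, the optimal weights are admissible, so the
equalities in \eqref{eq:var} persist when both extrema are further restricted to
admissible weights. Second, the normalization of the eigenfunctions is
immaterial, because multiplying the weights by non-zero constants changes neither
the $L_{A_i}$ nor the $M_i$. Third, the Chen--Wang estimate has not been used: it
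is the case $n=1$ of the lower bound, since Lemma \ref{lemme:fact} gives
$M_a^b=\partial_b\partial_b^*\partial_bh=(-L_ah)'/h'$ when $b=1/h'$.

\section{Examples}
\label{sect:ex}

\subsection{Constant weights}
If all the $a_i$ equal $1$, then $\mu_{A_i}=\mu$ and $M_i=V''$, so that
\[
n\inf_\R V''\le\lambda_n(-L)\le n\sup_\R V'' .
\]
As observed in \cite{BJ}, this is the one-dimensional case of Milman's comparison
theorem \cite{milman}. For the Gaussian potential $V(x)=x^2/2$ it gives
$\lambda_n(-L)=n$.

\subsection{The conditions in the upper bound}
For any $a\in\FF$, the weight $b=e^{-V_a}$ satisfies $\partial_b^*1=0$. By Lemma
\ref{lemme:fact} we thus have
\begin{equation}\label{eq:dual}
M_a^b=0,\qquad\text{while}\qquad V_{ab}=-V_a .
\end{equation}
Take $V(x)=x^2/2$, any $n\ge1$, and the weights $a_1=\dots=a_{n-1}=1$,
$a_n=e^{-V}$. They are admissible, since $A_0=\dots=A_{n-1}=1$. However,
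\[
\sum_{i=1}^n\sup_\R M_i=n-1<n=\lambda_n(-L).
\]
So the infimum in \eqref{eq:var} cannot be taken over all admissible weights, as
it is in \cite[Theorem 3.4]{BJ}. The reason is that the non-negative term
$\lambda_0(-L_{A_n})$ may be discarded from a lower bound but not from an upper
bound. In this example the $M_i$ are constant, so both inequalities in
\eqref{eq:two} are equalities and this term, equal to $1$, is exactly what is
missing. \smallskip

The finiteness of the intermediate measures cannot be dropped from the upper bound
either. For the same potential, take $n=2$, $a_1=e^{-V}$ and $a_2=e^{V}$. Then
$M_1=M_2=0$ by \eqref{eq:dual}, and $\mu_{A_2}=\mu$ is finite whereas $\mu_{A_1}$
is not. The right-hand side of \eqref{eq:two} vanishes, although
$\lambda_2(-L)=2$.

\end{document}
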